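\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\title{Asymptotic equivalence of rerandomization and simple randomization for arbitrary models and analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rerandomization leaves the semiparametric efficiency bound unchanged, but that fact says little about irregular, nonparametric or high-dimensional problems. In this paper, we compare the experiments themselves. We prove that a rerandomized experiment on $n$ units contains a simply randomized experiment on $n-o(n)$ units, and is contained in one on $n+o(n)$ units, up to a vanishing error in total variation. The subsets are chosen without outcomes and without a model. Hence every procedure and every minimax lower bound for a bounded loss passes from one design to the other. Among all balance criteria with non-vanishing acceptance probability, we characterize those for which this holds conditionally on the covariates, and we extend the equivalence to stratified rerandomization. Finally, for the Mahalanobis criterion with equal allocation, we give finite-sample bounds for arbitrary covariates with maximum leverage $h$. If the threshold is a fixed fraction of the dimension, $h\log n\to0$ is sufficient, and the logarithm cannot be removed. This permits $o(n/\log n)$ covariates and exponentially small acceptance probabilities. With comparable leverages and nominal acceptance probability $p_a$, the number of units separating the two designs is $\{n\log(1/p_a)\}^{1/2}$ up to a factor of order $(\log n)^{1/2}$.
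\end{abstract}

\section{Introduction}
Rerandomization (Morgan and Rubin, 2012) draws treatment allocations until the arms are sufficiently alike in their baseline covariates. The accepted assignments are dependent, whereas most statistical theory assumes independent data. Two questions therefore arise whenever a method meets this design. Do guarantees proved under simple randomization remain available? And does the design allow anything that a good analysis of a simply randomized experiment could not achieve?

The first question has been answered for one class of estimators at a time. Li, Ding and Rubin (2018) treated the difference in means, and Li and Ding (2020) linear adjustment. B.~Wang and Li (2024) treated M-estimators and debiased machine learning, and showed when the design can be ignored in the analysis; see also Cytrynbaum (2024). Recent work covers quantiles (Han and Wang, 2026) and survival outcomes (Chen and Li, 2026). Y.~Wang and Li (2022) let the number of covariates diverge, and obtained ideal precision for the difference in means with $o(\log n)$ covariates. On the second question, Armstrong (2022) and Bai et al.\ (2023) proved that dependent assignment does not lower the semiparametric efficiency bound. Cytrynbaum (2026) studied how quickly a design can bring the unadjusted estimator to that bound.

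However, these results concern smooth functionals estimated at the root-$n$ rate. They do not cover missing outcomes with rough nuisance functions, conditional treatment effects, treatment rules, or inference after model selection. B.~Wang and Li (2024) end their paper by suggesting that the benefits of rerandomization might be captured in regimes where the population, the dimension and the misspecification all change with $n$. An efficiency bound for a fixed model cannot decide this.

In this paper, we answer both questions for all models and all analyses at once. We compare experiments in the sense of Blackwell (1953), and measure their difference in additional observations, as in Le Cam (1974). First, we attach to each design a number, its defect, which is exactly its worst-case loss of information relative to a slightly smaller simply randomized experiment. We prove that the same number bounds its gain relative to a slightly larger one. Next, we characterize the balance criteria with non-vanishing acceptance probability whose defect vanishes. Then, we treat stratified rerandomization. Finally, we bound the defect of Mahalanobis rerandomization in growing dimension, from above and below. It follows that, under a leverage condition, the best attainable performance in any drifting regime is the same under the two designs, up to $o(n)$ units. To our knowledge, no such two-sided comparison was known even for a single covariate.

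Several tools come from other fields. Eldan, Wigderson and Wu (2022) showed that control of a small random set of coordinates suffices to steer fair coins into a set with small influences. Our Lemma~\ref{lem:seq} is a version of their controlled process, and Theorem~\ref{thm:rr}(ii) combines their hypercontractive argument with the regularity lemma of Jones (2016). Lemma~\ref{lem:fill} adapts the one-site-at-a-time comparison of McDiarmid (1981). Selecting logged records to replay a sequential policy goes back at least to L.~Li et al.\ (2011); rerandomization is harder to replay because each assignment depends on the entire sample. Lemma~\ref{lem:gibbs} uses the Bochner method (Boudou et al., 2006) with a two-spin estimate of the kind given by S.~Wang (2026). Guo, Spielman and Zhang (2026) apply related Ising bounds to vector balancing. We prove the versions that we need.

Section~\ref{sec:setup} gives the notation and Section~\ref{sec:main} the comparison theorem. Section~\ref{sec:rr} applies it to rerandomization, and Section~\ref{sec:ex} gives examples. Sections~\ref{sec:strat} and~\ref{sec:hd} treat stratification and many covariates. Section~\ref{sec:disc} discusses limitations. All proofs are in the Supplementary Material.

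\section{Notation, rerandomization, and the defect of a design}\label{sec:setup}
\subsection{Assumptions and experiments}
The units $W_i=(X_i,Y_i(0),Y_i(1))$ are independent draws from a law $P$, which may change with $n$. The potential outcomes take values in any measurable space, so they may include missingness indicators, censored times, or all outcomes of a cluster.

A \emph{design} $D$ gives a distribution $\mu_x$ on $\{0,1\}^n$ for each covariate list $x=(x_1,\dots,x_n)$. Given $X=(X_1,\dots,X_n)$, the assignment $A$ is drawn from $\mu_X$ independently of the potential outcomes. The analyst sees the records $O_i=(X_i,A_i,Y_i(A_i))$, whose joint law is denoted by $P_n^D$.

A \emph{selection rule} is a randomized rule that reads only the covariates and assignments, and returns the records of an ordered list of distinct units. It does not depend on $P$.

\subsection{Simple randomization and rerandomization}
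Fix $\pi\in(0,1)$, and put $\pi_*=\min(\pi,1-\pi)$ and $c_\pi=(1-\pi_*)/\pi_*$. Simple randomization is the law $\nu$ of independent Bernoulli($\pi$) assignments. We write $P_n^{\sr}$ for the resulting law of the records. Rerandomization with acceptance set $K=K(x)\subset\{0,1\}^n$ is the design $\mu=\nu(\cdot\mid K)$; we set $\mu=\nu$ if $K$ is empty.

Let $H$ be the orthogonal projection onto the span of the centered columns of the rerandomization variables. Let $q$ be its rank and $h=\max_iH_{ii}\ge q/n$ the maximum leverage. The Mahalanobis criterion, in the form used by B.~Wang and Li (2024), is
\[
K=\{a:M(a)<t\},\qquad M(a)=\frac{a^\top Ha}{\bar a(1-\bar a)},
\]
where $\bar a$ is the treated fraction. Allocations with an empty arm are rejected.

\subsection{The defect}
For $\eps\in(0,1)$, an \emph{$\eps$-partial assignment} is a vector $\Omega$ with independent entries. Each entry is blank, written $*$, with probability $\eps$, and is otherwise Bernoulli($\pi$). An allocation $a$ \emph{completes} $\Omega$ if $a_i=\Omega_i$ whenever $\Omega_i\ne*$.

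\begin{definition}
The \emph{defect} $\Lambda_\eps(\mu)$ is the minimum, over all couplings of $A\sim\mu$ with an $\eps$-partial assignment $\Omega$, of the probability that $A$ does not complete $\Omega$. A sequence of designs is \emph{universally ignorable} if $\Lambda_\eps(\mu_n)\to0$ for every $\eps$. With random covariates, the convergence is in probability.
\end{definition}

A small defect means that the design can be run by tossing coins for all but a random $\eps$-fraction of the units, and then assigning those few units as one pleases. The defect is nonincreasing in $\eps$, convex in $\mu$, and $1$-Lipschitz in $\mu$ for the total variation distance $\TV$. It does not involve outcomes.

\section{Comparison of a design with simple randomization}\label{sec:main}
We first identify the defect as a Le Cam deficiency. Fix the covariates, and take the table $y=(y_i(a))\in[0,1]^{2n}$ of potential outcomes as the parameter. Let $\mathcal E_y$ be the law of $(A,(y_i(A_i))_i)$ under $A\sim\mu$. Let $\mathcal S_y$ be the law of $(\Omega,(y_i(\Omega_i))_{i:\Omega_i\neq*})$. The latter describes simple randomization of a random subsample of expected size $(1-\eps)n$.

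\begin{proposition}\label{prop:def}
We have $\inf_{\mathsf T}\sup_y\TV(\mathsf T\mathcal E_y,\mathcal S_y)=\Lambda_\eps(\mu)$, where $\mathsf T$ ranges over all Markov kernels.
\end{proposition}

Thus universal ignorability says exactly that, given the covariates, the design wastes at most $o(n)$ units in any problem. The next theorem shows that such a design also saves at most $o(n)$ units.

\begin{theorem}\label{thm:main}
Let $D$ be any design, let $1\le k<n$, and put $\eps=k/(8c_\pi n)$. There are two selection rules such that, for every $P$ and with
\[
\delta(P)=E_P\Lambda_\eps(\mu_X)+e^{-k/3},
\]
the following hold.
\begin{enumerate}
\item[(i)] Applied to data from $P_n^D$, the first rule returns $n-k$ records whose law is within $\delta(P)$ of $P^{\sr}_{n-k}$ in total variation.
\item[(ii)] Applied to data from $P^{\sr}_{n+k}$, the second rule returns $n$ records whose law is within $\delta(P)$ of $P_n^D$ in total variation.
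\end{enumerate}
\end{theorem}

Composing any procedure with these rules gives the following.

\begin{corollary}\label{cor:risk}
Consider any model $\mathcal P$, any decision space, and any loss with values in $[0,1]$ that depends on $P$ and the decision. Let $\mathcal R$ denote the minimax risk over randomized procedures, and let $\delta=\sup_{P\in\mathcal P}\delta(P)$. Then
\[
\mathcal R^{\sr}_{n+k}-\delta\ \le\ \mathcal R^D_n\ \le\ \mathcal R^{\sr}_{n-k}+\delta .
\]
The same holds for the Bayes risk under any prior on $\mathcal P$.
\end{corollary}

For a universally ignorable design, a diagonal argument gives $k=o(n)$ with $\delta(P)\to0$. This convergence depends on $P$ only through the covariates used by the design, so it is automatically uniform over outcome models.

\begin{remark}
Theorem~\ref{thm:main} does not say that a given estimator has the same law under both designs. The difference in means does not. The theorem says that every procedure for one design has a counterpart for the other with nearly the same law. It requires the analyst to observe the covariates used in the design.
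\end{remark}

\section{Results under rerandomization}\label{sec:rr}
Let $\partial K$ be the set of $a\in K$ such that changing a single assignment can lead outside $K$. For a set $J$ of units, let $\mu_J$ be the law of $(A_i)_{i\in J}$.

\begin{theorem}\label{thm:rr}
Let the covariates be fixed, and let $\mu=\nu(\cdot\mid K)$ with $K$ nonempty.
\begin{enumerate}
\item[(i)] For every $K$ and $\eps$, we have $\Lambda_\eps(\mu)\le\mu(\partial K)/(\pi_*\eps)$.
\item[(ii)] Suppose that $\nu(K_n)\ge p_0>0$. Then $\mu_n$ is universally ignorable if and only if
\begin{equation}\label{eq:local}
\max_{|J|\le m}\TV(\mu_{n,J},\nu_J)\to0\qquad\text{for every fixed }m.
\end{equation}
Condition \eqref{eq:local} is necessary for any sequence of designs.
\item[(iii)] Mahalanobis rerandomization with fixed $q$ and $t>0$ is universally ignorable whenever $h\to0$.
\end{enumerate}
\end{theorem}

For a fixed $P$, we have $h\to0$ in probability as soon as the rerandomization variables have a finite, nonsingular covariance matrix. Nothing is assumed about the outcomes.

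Part (ii) places no restriction on the form of the criterion, which may be nonconvex, kernel-based or produced by an algorithm. The only way for such a criterion to matter is to constrain some bounded set of units. Requiring the two closest units to be in different arms does so, and matched pairs fail \eqref{eq:local} for the same reason. Requiring an even number of treated units satisfies \eqref{eq:local}, although every accepted allocation then lies in $\partial K$.

\begin{remark}
In the setting of part (i), the first rule of Theorem~\ref{thm:main} can be taken to be explicit, with the bound of part (i) in place of the defect. Go through the units in order, and keep unit $j$ with probability
\[
\frac{(1-\eps)\,\pi^{A_j}(1-\pi)^{1-A_j}}{\mu(A_j\mid A_1,\dots,A_{j-1})}.
\]
Declare failure if, at some step, the conditional probability of treatment differs from $\pi$ by more than $\eps\pi_*$.
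\end{remark}

\section{Examples}\label{sec:ex}
In this section the design is universally ignorable and $k=o(n)$ is chosen as above.

\begin{example}[\textbf{Any method for independent data}]
Suppose that $r_n(\widehat\theta_n-\theta)$ has a limit law under simple randomization, and that $r_{n-k}/r_n\to1$. Computed from the selected records of a rerandomized experiment, the estimator has the same limit law. Likewise, tests keep their asymptotic level, and confidence or prediction sets keep their asymptotic coverage. This covers cube-root estimators, the bootstrap, conformal prediction, and inference after model selection. No influence function or special cross-fitting scheme is needed.
\end{example}

\begin{example}[\textbf{Missing outcomes with rough nuisance functions}]
For outcomes missing at random, the results of B.~Wang and Li (2024) on machine learning require nuisance errors of order $o(n^{-1/4})$. For rough nuisance functions, even the root-$n$ rate can be unattainable (Robins et al., 2009). Apply Corollary~\ref{cor:risk} with the loss $I\{r_n|\widehat\theta-\theta(P)|>u\}$, over a class in which $\sup_P\delta(P)\to0$. Suppose that the minimax risk under simple randomization has a limit that is unaffected by changing the sample size by $o(n)$. Then it has the same limit under rerandomization. Both the rate and the constant carry over, even if neither is known. The same reasoning applies to conditional treatment effects and to the regret of treatment rules.
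\end{example}

\begin{example}[\textbf{Drifting populations}]
Let the outcome model, its dimension and the degree of misspecification vary with $n$ in any way. Since $\delta(P)$ involves only the design covariates, Corollary~\ref{cor:risk} is unaffected. An advantage of rerandomization that is worth a positive fraction of the sample must therefore come from a restriction on the analysis, such as a prespecified working model.
\end{example}

\section{Extensions to stratified rerandomization}\label{sec:strat}
Let $X$ include a stratum label $S$ with finitely many values, each of fixed positive probability. Allocations are proposed from a law $\lambda_x$ that depends on $x$ only through the labels, and the design is $\mu_x=\lambda_x(\cdot\mid K(x))$. We set $\mu_x=\lambda_x$ if $\lambda_x(K)=0$. We assume that $K(\sigma x)=\sigma K(x)$ for every permutation $\sigma$ of the units within strata. Let $\partial^\circ K$ be the set of $a\in K$ such that exchanging the assignments of two units in one stratum can lead outside $K$.

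Permuted blocks constrain units that arrive consecutively, so they violate \eqref{eq:local}. However, the order of arrival carries no information about $P$. We therefore consider the \emph{shuffled design} $\bar\mu_x(a)=\operatorname{avg}_\sigma\mu_{\sigma x}(\sigma a)$, where the average is over permutations within strata.

\begin{theorem}\label{thm:strat}
Theorem~\ref{thm:main} holds with $\Lambda_\eps(\bar\mu_X)$ in place of $\Lambda_\eps(\mu_X)$. Moreover, $\bar\mu_X$ is universally ignorable under the following conditions:
\begin{enumerate}
\item[(a)] under the proposal, the treated fraction in each stratum tends to $\pi$ in probability;
\item[(b)] $\lambda_X(K)\to p_0>0$ in probability;
\item[(c)] $\lambda_X(\partial^\circ K)\to0$ in probability.
\end{enumerate}
These conditions hold for the stratified rerandomization of B.~Wang and Li (2024), which uses permuted blocks of fixed size and a Mahalanobis criterion with fixed $q$ and $t$, provided that the rerandomization variables $X^r$ have finite second moments and $E\{\Var(X^r\mid S)\}$ is nonsingular.
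\end{theorem}

Taking $K=\{0,1\}^n$ shows that every covariate-adaptive scheme on finitely many strata that satisfies (a) is equivalent to simple randomization in the same sense. This includes stratified permuted blocks and stratified biased coins.

\section{Rerandomization with many covariates}\label{sec:hd}
When $q$ grows and $t/q$ stays below a constant less than one, the acceptance probability is exponentially small in $q$. An argument that bounds probabilities under $\mu$ by those under $\nu$ is then of no use. The next theorem applies to arbitrary fixed covariates.

\begin{theorem}\label{thm:hd}
Let $\pi=1/2$, let $\mu$ be Mahalanobis rerandomization with $0<t\le q$, and put $\ell=\min(q,\log n)$. There are absolute constants $C,c,v>0$ for which the following hold.
\begin{enumerate}
\item[(i)] If $t\ge Cq\sqrt{h\log n}$, then $K$ is nonempty and
\[
\Lambda_\eps(\mu)\le\frac{C\sqrt{h\ell}}{\eps}\cdot\frac{q-t+\sqrt t}{t}.
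\]
\item[(ii)] If $h\le1/8$ and $K$ is nonempty, then $\Lambda_\eps(\mu)\ge c$ whenever $\eps\le c(q-t+\sqrt q)/\sqrt{nq}$.
\item[(iii)] Let $q\to\infty$ and $n=qm$, where $m\ge\log q$ is a multiple of $4$. There are covariates with $h=1/m$ such that, for all thresholds $0<t\le vq$, we have $\Lambda_\eps(\mu)\to1$ at $\eps=\frac14\sqrt{h\log q}$.
\end{enumerate}
\end{theorem}

By part (i), the design is universally ignorable whenever $q\sqrt{h\log n}/t\to0$. If $h\log n\to0$, this allows $t/q\to0$, so that the balance becomes asymptotically perfect. For independent isotropic sub-Gaussian covariates with $q=o(n)$, standard bounds (Vershynin, 2018, Chapter 4) give $h=O_p\{(q+\log n)/n\}$. Hence $q=o(n/\log n)$ covariates are permitted.

Part (iii) shows that the leverage condition is the right one. With $t=vq$ and $m$ any large multiple of $\log q$, the product $h\log n$ is a small constant and the design is not universally ignorable. More generally, when $t=vq$, $\log q\asymp\log n$ and $h\log n\to0$, parts (i) and (iii) show that the worst-case fraction of units at stake has exact order $\sqrt{h\log n}$.

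Parts (i) and (ii) also count the units at stake for typical covariates. Suppose that $h\asymp q/n$, $t\asymp q$ and $q=o(n/\log n)$, and put $\kappa=1+(q-t)/\sqrt q$. The defect is small once $n\eps$ is a large multiple of $\kappa\sqrt{n\ell}$, and is bounded away from zero when $n\eps$ is a small multiple of $\kappa\sqrt n$. By the usual chi-squared tail bounds, $\kappa^2\asymp\log(1/p_a)$, where $p_a=\Pr(\chi^2_q<t)$. So the number of units is $\sqrt{n\log(1/p_a)}$ up to the factor $\sqrt\ell$. For fixed $q$ and $t$, its exact order is $\sqrt n$.

\begin{remark}
Some restriction on $q$ is needed even in ordinary problems. In the linear model with unit error variance, the least squares estimator of the treatment effect has conditional variance $\{\bar a(1-\bar a)(n-M)\}^{-1}$; compare Atkinson (1982). Since $M$ is about $q$ under simple randomization, requiring $M<t$ saves at least about $q-t$ units. This is a positive fraction of the sample when $q-t\asymp n$.
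\end{remark}

\section{Discussion}\label{sec:disc}
The invariance of the efficiency bound is one consequence of a stronger fact: rerandomization and simple randomization give the same experiment up to a vanishing fraction of the units. The case for rerandomization thus rests on what it does for simple or prespecified analyses, on small samples, and on dimensions outside the range of Theorem~\ref{thm:hd}(i).

The results have limits. The errors are in total variation, so they do not control large deviations or unbounded losses. The necessity statements concern the comparison given the covariates, as in Proposition~\ref{prop:def}; a particular super-population model may need less. The second selection rule is a device for proving lower bounds, and we do not claim that it can be computed efficiently. Theorem~\ref{thm:hd} uses the symmetry of equal allocation, and its upper bound does not cover thresholds of smaller order than $q\sqrt{h\log n}$. We also do not know whether the factor $\sqrt\ell$ can be removed for Gaussian covariates.

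\appendix
\section*{Supplementary Material}
All couplings below are on finite sets. They are given by formulas or by the minimum-norm solution of a linear program, and so are measurable in the covariates.

\section{Results for general designs}
\subsection{Lemmas}
Put $\rho=1/(1+c_\pi\eps)$. Give $N$ units independent \emph{types} $\omega_i\in\{\emptyset,0,1,*\}$. With probability $1-\rho$ the type is $\emptyset$, meaning that the unit is not sampled. Otherwise it is distributed as an entry of an $\eps$-partial assignment. A \emph{filling rule} $\alpha$ gives a label $\alpha_i(\omega)\in\{0,1\}$ to each sampled unit, with $\alpha_i(\omega)=\omega_i$ whenever $\omega_i\in\{0,1\}$. The labels may depend on all of $\omega$.

\begin{lemma}\label{lem:fill}
For every filling rule, $\omega$ can be coupled with independent Bernoulli($\pi$) variables $B_1,\dots,B_N$ so that $B_i=\alpha_i(\omega)$ for every sampled unit.
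\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write $\pi_1=\pi$ and $\pi_0=1-\pi$. The choice of $\rho$ gives $\rho(1-\eps)+\rho\eps/\pi_r\le1$ for $r=0,1$. Define
\[
g(b,u,r)=\begin{cases}
b,& u\le\rho(1-\eps),\\
*,& b=r\text{ and }0<u-\rho(1-\eps)\le\rho\eps/\pi_r,\\
\emptyset,&\text{otherwise.}
\end{cases}
\]
Draw $B_1$ and an independent uniform variable $\xi$ on $[0,1]$. For each fixed $r$, the variable $g(B_1,\xi,r)$ has the law of a type.

For $\omega'=(\omega_2,\dots,\omega_N)$, let $r(\omega')=\alpha_1(*,\omega')$. Given $(B_1,\xi)$, the map
\[
\omega'\mapsto\big(\alpha_i(g(B_1,\xi,r(\omega')),\omega')\big)_{i\ge2}
\]
is a filling rule for $N-1$ units. Use the induction hypothesis for this rule to generate $\omega'$ and $(B_2,\dots,B_N)$, and set $\omega_1=g(B_1,\xi,r(\omega'))$.

The conditional laws of $\omega'$ and of $(B_2,\dots,B_N)$ do not depend on $(B_1,\xi)$. Hence each of them is independent of $(B_1,\xi)$. It follows that $B$ has the required law, and that $\omega_1$ has the law of a type given $\omega'$. The constraint holds for $i\ge2$ by construction. It holds for $i=1$ because $\omega_1=*$ implies $B_1=r(\omega')=\alpha_1(\omega)$, and $\omega_1\in\{0,1\}$ implies $B_1=\omega_1$.
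\end{proof}

A randomized filling rule is a mixture of deterministic ones, drawn independently of $\omega$. The lemma extends to it by conditioning on the rule drawn.

\begin{lemma}\label{lem:seq}
Let $A\sim\mu$, and let $\eps_1\ge0$ and $\eps_2>0$ satisfy $\eps_1+\eps_2<1$. Let a reserve $R$ contain each unit independently with probability at most $\eps_1$, and list the other units in a possibly random order. Suppose that $R$ and the order are independent of $A$. Let $p_j$ be the conditional probability that the $j$th listed unit is treated, given $R$, the order, and the assignments of its predecessors. Then
\[
\Lambda_{\eps_1+\eps_2}(\mu)\le\Pr\big(\max_j|p_j-\pi|>\eps_2\pi_*\big).
\]
\end{lemma}

\begin{proof}
Go through the list. At each step, draw $\Omega_j$ as an entry of an $\eps_2$-partial assignment, independently of the past. If $|p_j-\pi|\le\eps_2\pi_*$, set $A_j=\Omega_j$ when $\Omega_j\ne*$. When $\Omega_j=*$, treat the unit with probability $\{p_j-(1-\eps_2)\pi\}/\eps_2$, which lies in $[0,1]$. If instead $|p_j-\pi|>\eps_2\pi_*$, treat the unit with probability $p_j$ regardless of $\Omega_j$. Finally, leave $\Omega$ blank on $R$, and draw $A_R$ from its conditional law.

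Then $A\sim\mu$. The entries of $\Omega$ are independent, each is blank with probability at most $\eps_1+\eps_2$, and each is otherwise Bernoulli($\pi$). Further independent blanking makes $\Omega$ an $(\eps_1+\eps_2)$-partial assignment. It is completed by $A$ outside the stated event.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:def}}
For the upper bound, draw $\Omega$ given $A$ from an optimal coupling, and report it with the observed outcomes of its nonblank units.

Conversely, suppose that a kernel has error at most $\delta$ for every $y$. Draw the entries of $y$ independently and uniformly from $[0,1]$. Let $m(a,\omega)$ be the probability that $A=a$ and that the kernel outputs $\omega$ together with the correct values $y_i(\omega_i)$. If $a$ does not complete $\omega$, one of these values has a continuous law and is independent of the input, so $m(a,\omega)=0$. Also $\sum_\omega m(a,\omega)\le\mu(a)$. Averaging the total variation bound over $y$, and using the concavity of the minimum, gives
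\[
\sum_\omega\min\Big\{\Pr(\Omega=\omega),\sum_am(a,\omega)\Big\}\ge1-\delta .
\]
Scale down each $m(\cdot,\omega)$ so that its sum is at most $\Pr(\Omega=\omega)$. The result has mass at least $1-\delta$ and extends to a coupling of $A$ and $\Omega$. Hence $\Lambda_\eps(\mu)\le\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By the Chernoff bound, a binomial variable with mean at most $k/4$ exceeds $k$ with probability at most $(e/4)^k\le e^{-k/3}$.

(i) Given $(X,A)$, draw $\Omega$ from an optimal coupling for $\mu_X$. The law of $\Omega$ given $W_1,\dots,W_n$ is always the same, so $\Omega$ is independent of the units. Select the first $n-k$ nonblank units, or arbitrary units if there are too few. The number of blanks has mean $n\eps\le k/4$. Given that there are enough nonblank units, the selected triples $(X_i,\Omega_i,Y_i(\Omega_i))$ have law $P^{\sr}_{n-k}$. They equal the observed records whenever $A$ completes $\Omega$, which fails with probability $E_P\Lambda_\eps(\mu_X)$.

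(ii) Let $N=n+k$ and condition on the $N$ covariates. Draw types as above. The number of unsampled units has mean $N(1-\rho)\le2nc_\pi\eps=k/4$. If at least $n$ units are sampled, let $I$ list the first $n$ of them. Given $I$, the vector $\omega_I$ is an $\eps$-partial assignment. Draw $A\sim\mu_{X_I}$ given $\omega_I$ from an optimal coupling. Fill the blanks in $I$ with the entries of $A$, and all other blanks arbitrarily.

This is a randomized filling rule. Lemma~\ref{lem:fill} extends the construction by a vector $B$ whose conditional law given the covariates is simple randomization. Moreover, $B_I=A$ whenever $A$ completes $\omega_I$.

Now let $B$ be the observed assignment in $P^{\sr}_N$. The selection rule draws $(\omega,A)$ from its conditional law given the covariates and $B$, and returns the units in $I$, or arbitrary units if $I$ is undefined. The law of $\omega$ given $W_1,\dots,W_N$ is always the same. So, given that $I$ is defined, $W_I$ is an independent sample of size $n$ from $P$, and $A$ has law $\mu_{X_I}$ given $W_I$. The units $W_I$ with assignments $A$ therefore produce records of law $P^D_n$. These differ from the returned records with conditional probability at most $E_P\Lambda_\eps(\mu_X)$. \qed

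\section{Results under rerandomization}
\subsection{Proof of Theorem~\ref{thm:rr}(i) and (iii)}
(i) Use Lemma~\ref{lem:seq} with an empty reserve. Let $\cF_j$ be generated by $A_1,\dots,A_{j-1}$, and put $u_a=\nu(K\mid\cF_j,A_j=a)$. If an allocation lies in $K$ and its flip at $j$ does not, then it lies in $\partial K$. Hence $|u_1-u_0|\le\nu(\partial K\mid\cF_j)/\pi_*$, and
\[
|p_j-\pi|=\frac{\pi(1-\pi)|u_1-u_0|}{\nu(K\mid\cF_j)}\le\mu(\partial K\mid\cF_j).
\]
The right side is a nonnegative martingale under $\mu$ with mean $\mu(\partial K)$. Doob's maximal inequality gives the claim.

(iii) Since $h\to0$, Lindeberg's theorem shows that $M$ converges in law to $\chi^2_q$ under $\nu$. A flip changes $\|Ha\|$ by at most $\sqrt h$ and $\bar a$ by $1/n$. So the largest change in $M$ caused by a flip is $o_p(1)$. Therefore $\nu(\partial K)\to0$, while $\nu(K)\to\Pr(\chi_q^2<t)>0$. Now apply (i). \qed

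\subsection{Proof of Theorem~\ref{thm:rr}(ii)}
For any design, a coupling gives $\TV(\mu_J,\nu_J)\le\Lambda_\eps(\mu)+|J|\eps$. This proves necessity.

For sufficiency, fix $\eps$. Put $z_i=(A_i-\pi)/\sqrt{\pi(1-\pi)}$ and $f=d\mu/d\nu\le1/p_0$. Expectations are under $\nu$. Every function has an expansion $g=\sum_S\widehat g(S)\prod_{i\in S}z_i$. For $\varrho\in(0,1)$, define
\[
\nabla_jg=E[z_jg\mid z_{-j}],\qquad
\Inf_j(g)=\sum_{S\ni j}\varrho^{|S|-1}\widehat g(S)^2 .
\]
Since $s\varrho^{s-1}\le1/(1-\varrho)$ for integers $s\ge1$, we have $\sum_j\Inf_j(g)\le E[g^2]/(1-\varrho)$.

We use the General Hypercontractivity Theorem of O'Donnell (2014, Chapter 10). It states that if $\chi_i$ are independent, centered variables of unit variance, all of whose atoms have mass at least $\lambda_0$, then for $r>2$,
\begin{equation}\label{eq:hyper}
\Big\|\sum_Sc_S\,\vartheta^{|S|}\prod_{i\in S}\chi_i\Big\|_r\le\Big(\sum_Sc_S^2\Big)^{1/2},\qquad
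\vartheta=(r-1)^{-1/2}\lambda_0^{1/2-1/r}.
\end{equation}
Take $\lambda_0=\min\{\eps/2,(1-\eps/2)\pi_*\}$. Choose $r$ so close to $2$ that $\varrho=(1-\eps/2)/\vartheta^2<1$.

\emph{Step 1: remove the influential units.} Fix $\tau,\gamma>0$. For $a\in\{0,1\}^J$, let $f_a$ be the restriction of $f$ to $A_J=a$. Call $a$ \emph{bad} if $\Inf_j(f_a)>\tau$ for some $j\notin J$. Consider
\[
\Phi(J)=E\sum_S\varrho^{|S|}\widehat{f_{A_J}}(S)^2=\sum_S\varrho^{|S\setminus J|}\widehat f(S)^2\in[0,p_0^{-2}].
\]
If the bad $a$ have $\nu$-probability above $\gamma$, enlarge $J$ by one offending $j$ for each bad $a$. In the expansion of $f_a$, the weight of every set containing that $j$ rises from $\varrho^{|S|}$ to at least $\varrho^{|S|-1}$, and no weight falls. So $\Phi$ increases by at least $(1-\varrho)\tau\gamma$, while $|J|$ increases by at most $2^{|J|}$. Starting from the empty set, we reach a set $J$ whose bad values have probability at most $\gamma$. Its size is bounded in terms of $(p_0,\varrho,\tau,\gamma)$ alone.

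\emph{Step 2: reveal the assignments.} Use Lemma~\ref{lem:seq} with $\eps_1=\eps_2=\eps/2$. The reserve is drawn from the complement of $J$ at rate $\eps/2$. List $J$ first, and then the remaining units in their natural order. By \eqref{eq:local}, for large $n$ the bound $|p_j-\pi|\le\eps\pi_*/2$ holds surely for the units of $J$.

For a later unit $j$, let $\cF_j$ be generated by $R$ and the assignments of its predecessors. Then
\[
|p_j-\pi|\le\frac{|E[\nabla_jf\mid\cF_j]|}{E[f\mid\cF_j]}.
\]
Fix $\zeta>0$. Stopping at the first time the denominator is below $\zeta$ shows that this ever happens with $\mu$-probability at most $\zeta$.

For the numerator, condition on $A_J=a$. The numerator is the absolute value of a conditional expectation of $V_j=E[\nabla_jf_a\mid R,A_{R^c}]$. The variable $V_j$ is obtained from the expansion of $\nabla_jf_a$ by replacing $z_i$ with $z_iI\{i\notin R\}$. Apply \eqref{eq:hyper} with $\chi_i=z_iI\{i\notin R\}/\sqrt{1-\eps/2}$. This gives $E|V_j|^r\le\Inf_j(f_a)^{r/2}$. If $a$ is not bad, then
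\[
\sum_jE|V_j|^r\le\frac{\tau^{r/2-1}}{p_0^2(1-\varrho)}.
\]
By the inequalities of Jensen and Markov, together with $\mu\le\nu/p_0$,
\[
\limsup_n\Lambda_\eps(\mu_n)\le\zeta+\frac1{p_0}\Big\{\gamma+\Big(\frac{2}{\zeta\eps\pi_*}\Big)^r\frac{\tau^{r/2-1}}{p_0^2(1-\varrho)}\Big\}.
\]
Let $\tau\to0$, and then $\zeta,\gamma\to0$. \qed

\section{Results under stratified rerandomization}
\subsection{Proof of Theorem~\ref{thm:strat}}
Permuting the records uniformly within strata turns data from $\mu$ into data from $\bar\mu$. Conversely, given shuffled covariates and assignments $(x,a)$, draw $\sigma$ with probability proportional to $\mu_{\sigma x}(\sigma a)$ and apply it to the records. This recovers the law of the original data. Both operations are selection rules, which proves the first claim.

Put $p(x)=\lambda_x(K(x))$ and $\bar\lambda_x(a)=\operatorname{avg}_\sigma\lambda_x(\sigma a)$. Since $\lambda_{\sigma x}=\lambda_x$,
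\[
\sum_a\Big|\bar\mu_x(a)-\frac{\bar\lambda_x(a)I\{a\in K\}}{p_0}\Big|\le\operatorname{avg}_\sigma\Big|1-\frac{p(\sigma x)}{p_0}\Big| .
\]
The shuffled covariates have the same law as $X$. So, by (b), the right side tends to zero in mean. Hence $\bar\lambda_X(K)\to p_0$, and $\bar\mu_X$ is within $o_p(1)$ in total variation of $\mu'=\bar\lambda_X(\cdot\mid K)$. The mean of $\bar\lambda_X(\partial^\circ K)$ equals that of $\lambda_X(\partial^\circ K)$. Thus (a) and (c) hold under $\mu'$.

By convexity of the defect, we may condition on the number treated in each stratum. Then $\mu'$ is uniform on the accepted allocations with those numbers. Apply Lemma~\ref{lem:seq} with a reserve of rate $\eps/2$ and a uniformly random order.

When unit $j$ is reached, suppose that the unrevealed units of its stratum, including $j$ and the reserve, consist of $m_1$ treated units and $m_0$ controls. Among the accepted completions of the past, let $n_1$ treat $j$, let $n_0$ not treat $j$, and let $n_\partial$ lie in $\partial^\circ K$. A completion outside $\partial^\circ K$ that treats $j$ gives $m_0$ accepted completions by exchanging $j$ with an unrevealed control. Each completion that does not treat $j$ arises in at most $m_1$ ways. Hence $m_0(n_1-n_\partial)\le m_1n_0$. Together with the symmetric inequality, this gives
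\[
\Big|p_j-\frac{m_1}{m_0+m_1}\Big|\le\mu'(\partial^\circ K\mid\text{past}).
\]
By Doob's inequality, the maximum of the right side over $j$ is $o_p(1)$.

Given $A$ and the size of the reserve in a stratum, the unrevealed set of each size $m$ is a uniformly random subset of that stratum. Its treated fraction deviates from that of the stratum by more than $\eta$ with probability at most $2e^{-2m\eta^2}$ (Hoeffding, 1963). Sum this over all $m$ above the size of the reserve, which tends to infinity. With (a), we obtain $\max_j|p_j-\pi|\to0$ in probability. So $\bar\mu_X$ is universally ignorable.

For permuted blocks, (a) is immediate. Given the covariates, the Mahalanobis statistic converges in law to $\chi^2_q$, in probability (B.~Wang and Li, 2024, Supplementary Material B.2.1). This gives (b). An exchange within a stratum leaves the arm sizes and the variance estimator unchanged. It moves the $\sqrt n$-scaled difference in covariate means by $O_p(n^{-1/2}\max_i\|X_i^r\|)=o_p(1)$. Since $\chi^2_q$ has no atom at $t$, (c) follows. \qed

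\section{Results with many covariates}
\subsection{Notation}
Write $z=2a-1\in\{-1,1\}^n$, so that $\nu$ is uniform. Then $M=z^\top Hz/(1-\bar z^2)$, and
\[
K=\{U<t\},\qquad U(z)=z^\top Qz=z^\top Hz+t\bar z^2,\qquad Q=H+\frac t{n^2}\mathbf 1\mathbf 1^\top .
\]
Since $H\mathbf 1=0$ and $t\le q\le nh$, we have
\[
0\preceq Q\preceq I,\qquad (Q^2)_{ii}\le Q_{ii}\le2h,\qquad q\le q':=\operatorname{tr}Q\le q+h\le2q .
\]
Put $G(s)=\nu(U<s)$, $\psi_i=\sum_{j\ne i}Q_{ij}z_j$ and $\Psi=\sum_i\psi_i^2$. Let $U^i$ be the value of $U$ after flipping $z_i$. Then
\begin{equation}\label{eq:id}
U-U^i=4z_i\psi_i,\qquad\sum_iz_i\psi_i=U-q' .
\end{equation}

In Section~\ref{sec:hdlem} and the proof of part (i), we assume $t\ge Cq\sqrt{h\log n}$ with $C$ sufficiently large. Define
\[
d=32\sqrt{h\log n},\qquad\beta_*=96q/t,\qquad
\cG=\{\max_i|\psi_i|\le d/4,\ |\bar z|\le1/4\}.
\]
The assumption makes $n$ large, since $h\ge1/n$ and $t\le q$. It also makes each of $d$, $\beta_*d$, $\beta_*^2h$ and $hq/t$ as small as we wish. In particular, $\beta_*d\le1$, $d\le t/96$, $3d\le\sqrt t$ and $8hq\le t/16$.

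We have $U-t\bar z^2\le\|Qz\|^2\le U$ and $\|Qz-\psi\|^2=\sum_iQ_{ii}^2\le4hq$. Therefore
\begin{equation}\label{eq:Psi}
\Psi\le2U+t/16\ \text{ everywhere},\qquad U\le2\Psi+t/8\ \text{ on }\cG .
\end{equation}

\subsection{Lemmas}\label{sec:hdlem}
We bound $\mu(\partial K)$ in three steps. A soft version of the design puts almost all its mass on $\cG$. This fact transfers to the hard threshold. Then $U$ is shown to be rarely within one flip of the threshold.

Let $\mu_{\beta,w}(z)\propto\exp(-\beta U/2+w^\top z)$, and put $\mu_\beta=\mu_{\beta,0}$. Let $\partial_iF$ be half the difference between the values of $F$ at $z_i=1$ and at $z_i=-1$.

\begin{lemma}\label{lem:gibbs}
For $0\le\beta\le\beta_*$, every $w$ and every $F$, we have $\Var(F)\le2\sum_iE(\partial_iF)^2$ under $\mu_{\beta,w}$. Moreover, $\mu_\beta(\cG^c)\le3n^{-7}$.
\end{lemma}

\begin{proof}
Let $D_iF=F-E[F\mid z_{-i}]$ and $u_i=\Var(z_i\mid z_{-i})\,\partial_iF$. Each $D_i$ is an orthogonal projection, and $Eu_i^2\le E(D_iF)^2\le E(\partial_iF)^2$.

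Condition on all spins but two, labelled $1$ and $2$. Their values $(x,y)$ have law $e^{ax+by+Jxy}/Z$, where $J=-\beta Q_{12}$ and $|J|\le1$. Put $m_1=\tanh a$, $m_2=\tanh b$ and $\upsilon=(1-m_1^2)(1-m_2^2)$. We have
\[
D_1F=\frac{x\,e^{-x(a+Jy)}}{\cosh(a+Jy)}\,\partial_1F,\qquad
Z=4\cosh a\cosh b\,(\cosh J+m_1m_2\sinh J),
\]
and $\cosh(a+Jy)=\cosh a\,(\cosh J+m_1y\sinh J)$, with the symmetric formulas for the second spin. Hence, uniformly in $a$ and $b$,
\begin{align*}
E[D_1F\,D_2F]&=\sum_{x,y}\frac{xy\,e^{-Jxy}\,\partial_1F\,\partial_2F}{Z\cosh(a+Jy)\cosh(b+Jx)}\\
&=\frac\upsilon4\sum_{x,y}\big\{xy-J(1+m_1x)(1+m_2y)+O(J^2)\big\}\partial_1F\,\partial_2F,\\
E[u_1u_2]&=\frac\upsilon4\sum_{x,y}\big\{(1+m_1x)(1+m_2y)+O(J)\big\}\partial_1F\,\partial_2F .
\end{align*}
The term in $xy$ contributes $\upsilon(\partial_1\partial_2F)^2\ge0$. Each value of $y$ has probability at least a constant times $1-m_2^2$. So $E(D_1F)^2$ is at least a constant times $\upsilon\sum_y(\partial_1F)^2$, and likewise for $D_2F$. Thus, for an absolute constant $C_1$,
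\[
E[D_1F\,D_2F]\ge-J\,E[u_1u_2]-C_1J^2\{E(D_1F)^2+E(D_2F)^2\}.
\]
Average over the other spins and sum over ordered pairs. Since $Q\succeq0$, we have $\sum_{i\ne j}Q_{ij}u_iu_j\ge-2h\sum_iu_i^2$. Also $\sum_jQ_{ij}^2\le2h$. For $L=\sum_iD_i$, it follows that
\[
E(LF)^2\ge(1-2\beta h-4C_1\beta^2h)\sum_iE(D_iF)^2\ge\tfrac12E[F\,LF].
\]
The operator $L$ is self-adjoint and nonnegative, and its kernel consists of the constants. Its nonzero eigenvalues are therefore at least $1/2$, which proves the variance bound.

For a fixed vector $e$, the variance of $e^\top z$ is thus at most $2\|e\|^2$ under every tilt of $\mu_\beta$. Its mean under $\mu_\beta$ is zero by symmetry. Integrating twice gives $\log E\exp(\lambda e^\top z)\le\lambda^2\|e\|^2$, and so
\[
\mu_\beta(|e^\top z|>r)\le2\exp\{-r^2/(4\|e\|^2)\}.
\]
Applying this to each $\psi_i$ and to $\bar z$ gives $\mu_\beta(\cG^c)\le2n^{-7}+2e^{-n/64}\le3n^{-7}$.
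\end{proof}

\begin{lemma}\label{lem:hard}
For every $s\ge t$, we have $\nu(\cG^c\cap\{U<s\})\le n^{-5}G(s)$.
\end{lemma}

\begin{proof}
If $G(s-2d)\ge1/2$, use Lemma~\ref{lem:gibbs} with $\beta=0$. So assume that $G(s-2d)<1/2$.

Under $\mu_\beta$, we have $E[z_i\mid z_{-i}]=-\tanh(\beta\psi_i)$. By \eqref{eq:id},
\[
\sum_iE[\psi_i\tanh(\beta\psi_i)]=q'-EU\le2q .
\]
Each term is nonnegative, and on $\cG$ we have $\psi_i\tanh(\beta\psi_i)\ge\frac34\beta\psi_i^2$. So $E[\Psi I_\cG]\le3q/\beta$. At $\beta=\beta_*$, the bounds \eqref{eq:Psi} and $U\le n$ give
\[
EU\le t/16+t/8+3n^{-6}\le t/4 .
\]
By Markov's inequality, $\mu_{\beta_*}(U<s-2d)\ge1/2$. By continuity, there is $\beta\in(0,\beta_*]$ with $\mu_\beta(U<s-2d)=1/2$.

We claim that the event $\mathcal I=\{s-3d\le U<s\}$ has $\mu_\beta(\mathcal I)\ge1/(5n)$. This is clear unless $\mu_\beta(U\ge s-d)\ge1/4$. In that case, let $F$ equal $0$ for $U\le s-2d$ and $1$ for $U\ge s-d$, and be linear in $U$ in between. Then $\Var(F)\ge1/8$. On $\cG$, a flip moves $U$ by at most $d$, so $\partial_iF$ vanishes on $\cG\setminus\mathcal I$. Since $|\partial_iF|\le1/2$, Lemma~\ref{lem:gibbs} gives $1/8\le(n/2)\{\mu_\beta(\mathcal I)+3n^{-7}\}$, which proves the claim.

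Finally, $d\nu/d\mu_\beta$ is proportional to $e^{\beta U/2}$. Therefore
\[
\frac{\nu(\cG^c\cap\{U<s\})}{\nu(\mathcal I)}\le e^{3\beta d/2}\,\frac{3n^{-7}}{1/(5n)}\le n^{-5},
\]
and $\nu(\mathcal I)\le G(s)$.
\end{proof}

Put $d_1=32\sqrt{h\ell}\le d$ and $\gamma=85d_1(q-t+\sqrt t)/t$. Our assumption gives $\gamma\le1/4$. We also note that
\begin{equation}\label{eq:jump}
|U-U^i|\le d_1\quad\text{for all $i$, on }\cG\cap\{U<5q\}.
\end{equation}
If $\ell=\log n$, this is part of the definition of $\cG$. If $\ell=q$, it follows from $|\psi_i|\le\sqrt{Q_{ii}U}+Q_{ii}\le6\sqrt{hq}$.

The next lemma uses an exchangeable pair, in the manner of the concentration inequalities of Stein's method (Chen, Goldstein and Shao, 2011). Its error is relative to $G$, which matters because $G$ may be exponentially small.

\begin{lemma}\label{lem:window}
For $t\le s\le5q$, we have $G(s)-G(s-d_1)\le\gamma\,G(s+d_1)$.
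\end{lemma}

\begin{proof}
By \eqref{eq:id} and the invariance of $\nu$ under flips, every function $\theta$ satisfies
\[
\mathcal D(\theta):=\frac18\sum_iE_\nu\big[(U-U^i)\{\theta(U)-\theta(U^i)\}\big]=E_\nu[(U-q')\theta(U)].
\]
Let $\theta_1$ and $\theta_2$ each rise linearly from $0$ to $3d_1$ and be constant elsewhere. The function $\theta_1$ rises on $[s-2d_1,s+d_1]$, and $\theta_2$ rises on $[s-2d_1-\sqrt s,\,s-2d_1]$.

The difference $\theta_1-\theta_2$ lies in $[-3d_1,0]$ and vanishes outside $(s-2d_1-\sqrt s,\,s+d_1)$. Since $h+2d_1\le3d\le\sqrt s$, the second expression for $\mathcal D$ gives
\[
\mathcal D(\theta_1-\theta_2)\le3d_1(q-t+2\sqrt s)\,G(s+d_1).
\]
The function $\theta_2$ has Lipschitz constant $3d_1/\sqrt s$, and $\theta_2(U)=\theta_2(U^i)$ unless $U<s$ or $U^i<s$. By symmetry and \eqref{eq:Psi},
\[
\mathcal D(\theta_2)\le\frac{12d_1}{\sqrt s}E_\nu[\Psi I\{U<s\}]\le36d_1\sqrt s\,G(s).
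\]
All terms of $\mathcal D(\theta_1)$ are nonnegative. On $\mathcal J=\cG\cap\{s-d_1\le U<s\}$, the bound \eqref{eq:jump} puts $U$ and every $U^i$ in the interval where $\theta_1$ has slope one. So, by \eqref{eq:Psi},
\[
\mathcal D(\theta_1)\ge E_\nu[2\Psi I_{\mathcal J}]\ge(s/2)\,\nu(\mathcal J).
\]
Combining the three bounds, and using $s\ge t$, gives
\[
\nu(\mathcal J)\le84d_1\frac{q-t+\sqrt t}{t}\,G(s+d_1).
\]
Lemma~\ref{lem:hard} bounds the part of the window outside $\cG$ by $n^{-5}G(s)$. This is absorbed, because $d_1/\sqrt t\ge\sqrt{h/q}\ge n^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hd}}
(i) Put $G_j=G(t+jd_1)$, and let $j_*$ be the first index with $t+j_*d_1\ge4q$. Since $E_\nu U\le2q$, we have $G_{j_*}\ge1/2$, and hence $G_{j_*+1}\le2G_{j_*}$. Suppose that $0\le j<j_*$ and $G_{j+2}\le2G_{j+1}$. Lemma~\ref{lem:window} gives
\[
G_{j+1}-G_j\le\gamma G_{j+2}\le G_{j+1}/2,
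\]
so $G_{j+1}\le2G_j$. By downward induction, $G(t)>0$ and $G(t+d_1)\le2G(t)$.

By \eqref{eq:jump}, no point of $\cG\cap\{U<t-d_1\}$ lies in $\partial K$. Lemmas~\ref{lem:hard} and~\ref{lem:window} at $s=t$ therefore give $\mu(\partial K)\le2\gamma+n^{-5}\le3\gamma$. Theorem~\ref{thm:rr}(i) yields $\Lambda_\eps(\mu)\le6\gamma/\eps$.

\medskip
(ii) Generate $\Omega$ by drawing a uniform sign vector $B$ and blanking an independent random set $T$. By convexity, every completion $z$ satisfies
\[
U(z)\ge U(B)-4\sum_{i\in T}|(QB)_i|.
\]
The sum has mean at most $\eps\sum_iQ_{ii}^{1/2}\le\eps\sqrt{2nq}$.

The variable $V=U(B)-q'$ is a centered polynomial of degree two. Its variance is $\sigma^2=2\sum_{i\ne j}Q_{ij}^2\ge2(q-4hq)\ge q$. Bonami's inequality (O'Donnell, 2014, Chapter 9) gives $EV^4\le81\sigma^4$. By H\"older's inequality, $E|V|\ge\sigma/9$, so $E\max(V,0)\ge\sigma/18$. The Cauchy--Schwarz inequality then gives $\Pr(V\ge\sigma/36)\ge36^{-2}$.

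On this event, $U(B)-t\ge u:=q-t+\sqrt q/36$. By Markov's inequality, $\Omega$ has no accepted completion with probability at least $36^{-2}-4\eps\sqrt{2nq}/u$. This probability is a lower bound for $\Lambda_\eps(\mu)$, and the claim follows.

\medskip
(iii) Divide the units into $q$ blocks of size $m$. Give the units signs $e_i$, half of them positive in each block. Let the $b$th covariate equal $e_i$ in block $b$ and zero elsewhere. Then $h=1/m$ and
\[
U=\sum_{b=1}^qZ_b+t\bar z^2,\qquad Z_b=\frac1m\Big(\sum_{i\in b}e_iz_i\Big)^2 .
\]
The set $K$ is nonempty, because $4\mid m$ allows $U=0$. By the central limit theorem, for large $m$ both $\nu(Z_b\le1/2)$ and $\nu(1\le Z_b\le2)$ exceed an absolute constant $c_0>0$. Take $v=c_0e^{-384}/2$; we make no attempt to optimize it. Resampling one block changes $t\bar z^2$ by at most $4t/q\le1$.

Let $z\sim\nu$, and let $z^{(b)}$ be $z$ with block $b$ resampled. For $u+3\le t$, consider
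\[
\sum_b\Pr\big\{U(z)<u,\ Z_b(z)\le1/2,\ 1\le Z_b(z^{(b)})\le2\big\}.
\]
When $U(z)<u\le q/4$, at least $q/2$ blocks have $Z_b\le1/2$. So the sum is at least $c_0qG(u)/2$. Each event implies $U(z^{(b)})<u+3$ and $Z_b(z^{(b)})\ge1$, and an allocation with $U<u+3$ has at most $t$ blocks with $Z_b\ge1$. So the sum is at most $tG(u+3)$. Hence $G(u)\le e^{-384}G(u+3)$.

Put $y=(\log q)/64$. Resample block $1$, require the new $Z_1$ to be at most $1/2$, and iterate the last bound. This gives
\[
c_0\,\nu(U<t,\ Z_1\ge y)\le G(t-y+2)\le e^{-384\lfloor(y-2)/3\rfloor}G(t)=O(q^{-2})\,G(t).
\]
Therefore $\mu(\max_bZ_b\ge y)=O(1/q)$.

Now take $\eps=\frac14\sqrt{(\log q)/m}\le1/4$ and $p=(1-\eps)/2$. In each block, the number of nonblank units of $\Omega$ with $e_iz_i=1$ is Binomial$(m,p)$. If this number is at least $j=\lceil m/2+\eps m/4\rceil$, then every completion has $Z_b\ge\eps^2m/4=y$.

Slud's (1977) inequality states that, for $mp\le j\le m(1-p)$, the binomial upper tail at $j$ is at least the standard normal upper tail at $(j-mp)/\sqrt{mp(1-p)}$. Its hypothesis holds for large $q$, since $\eps m\to\infty$, and the argument is at most $0.6\sqrt{\log q}$. So, independently, each block forces $Z_b\ge y$ with probability at least $q^{-1/2}$. Consequently
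\[
\Lambda_\eps(\mu)\ge1-(1-q^{-1/2})^q-O(1/q)\to1 .\qquad\qed
\]

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Atkinson, A. C. (1982). Optimum biased coin designs for sequential clinical trials with prognostic factors. \emph{Biometrika} 69, 61--67.

Bai, Y., Liu, J., Shaikh, A. M. and Tabord-Meehan, M. (2023). On the efficiency of finely stratified experiments. arXiv:2307.15181.

Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Ann. Math. Statist.} 24, 265--272.

Boudou, A.-S., Caputo, P., Dai Pra, P. and Posta, G. (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 222--258.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

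Chen, X. and Li, F. (2026). Asymptotic theory of rerandomization for survival analysis. arXiv:2604.23393.

Cytrynbaum, M. (2024). Finely stratified rerandomization designs. arXiv:2407.03279.

Cytrynbaum, M. (2026). The limits of experimental design: covariate balance beyond low dimension. arXiv:2608.18057.

Eldan, R., Wigderson, A. and Wu, P. (2022). An optimal ``it ain't over till it's over'' theorem. arXiv:2208.03450.

Guo, H., Spielman, D. A. and Zhang, X. (2026). Subgaussian vector balancing by an Ising model. arXiv:2610.18639.

Han, T. and Wang, Y. (2026). Rerandomization for quantile treatment effects. arXiv:2601.12540.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Jones, C. (2016). A noisy-influence regularity lemma for Boolean functions. arXiv:1610.06950.

Le Cam, L. (1974). On the information contained in additional observations. \emph{Ann. Statist.} 2, 630--649.

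Li, L., Chu, W., Langford, J. and Wang, X. (2011). Unbiased offline evaluation of contextual-bandit-based news article recommendation algorithms. \emph{Proc. WSDM}, 297--306.

Li, X. and Ding, P. (2020). Rerandomization and regression adjustment. \emph{J. R. Stat. Soc. B} 82, 241--268.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment-control experiments. \emph{Proc. Natl. Acad. Sci. USA} 115, 9157--9162.

McDiarmid, C. (1981). General percolation and random graphs. \emph{Adv. Appl. Probab.} 13, 40--60.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40, 1263--1282.

O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3, 1305--1321.

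Slud, E. V. (1977). Distribution inequalities for the binomial law. \emph{Ann. Probab.} 5, 404--412.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Wang, B. and Li, F. (2024). Asymptotic inference with flexible covariate adjustment under rerandomization and stratified rerandomization. arXiv:2406.02834.

Wang, S. (2026). Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.

Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Ann. Statist.} 50, 3439--3465.
\par\endgroup

\end{document}
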